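# Exact Learning Curves of the Over-Parameterized Soft Committee Machine

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the soft committee machine (SCM) with $N$ inputs, a teacher of $M\gg1$ orthonormal hidden units, and a student of $K\gg M$ hidden units. The solution holds for every $\gamma=\lim M/N\in[0,1]$, every Lipschitz activation and every fixed temperature, with no condition on $K/N$. We prove that the quenched free energy is the minimum of a convex functional of the overlap distribution of one unit. For ReLU activation, a continuous specialization transition occurs at every $\gamma$. The critical data load tends to $2\pi$ as $\gamma\to0$ and is about $135$ at $\gamma=1$. For $\gamma>0$, specialized and unspecialized units coexist just above it. At large load $\alpha$ the generalization error decays as $1/(3\alpha)$. In the high-temperature ensemble we also prove that a transition exists at every finite $K/M$. For integer $K/M$, the logarithmically averaged coefficient of $1/\alpha$ is $1/3+M/(6K)$.

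## I. Introduction

Statistical mechanics describes learning from examples through a Gibbs distribution over network weights [1,2]. The soft committee machine, a two-layer network with fixed output weights, is a standard model for the specialization of hidden units [3]. When student and teacher have the same width $K=M\ll N$, high-temperature calculations give a first-order transition for wide sigmoidal networks and a continuous one for ReLU networks [4–6].

Afanah and Rosenow [7] extended this calculation to ultra-wide students, $K\ge N$. They work at high temperature and truncate the ReLU error at first order in the student–student overlaps and at second order in the student–teacher overlaps. For small $\gamma=M/N$ they find a transition at $\alpha_c\approx2\pi$. For $K=M$ they find that it disappears at finite $\gamma$, leaving a permanent plateau at $\gamma=1$. They note that the truncation fails deep in the specialized phase, and they leave other activations and the quenched average open.

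Replica calculations now treat matched widths, both for $K=M\ll N$ [8,9] and, in the Bayes-optimal setting, for $K=M\propto N$ [10]. Reference [8] lists the ultra-wide regime as an open problem. For wide students and targets with few relevant directions, nonrigorous theories predict mixtures of specialized and unspecialized neurons [11,12]. Low-temperature concentration of infinitely wide networks near the target directions is proved in Ref. [13]. These works do not give the learning curve of an over-parameterized student whose teacher has extensive width.

Here we obtain that curve without truncation, replicas or a symmetry ansatz. With $R_{ij}$ the overlap of student unit $i$ and teacher unit $j$, define

$$
\tilde r_\ell=\frac1K\sum_{i=1}^K\sum_{j=1}^M R_{ij}^{\ell}. \tag{1}
$$

Reference [7] keeps $\tilde r_1$ and $\tilde r_2$. Both are unchanged by any rotation of the teacher subspace that fixes the sum of the teacher vectors. They therefore cannot detect alignment with individual teacher units. We keep every $\ell$ and show that the $\tilde r_\ell$ with $\ell\ge3$ are moments of one distribution, which solves a convex problem.

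The separate roles of the first, second and higher Hermite orders are familiar from Ref. [10]. Convexity in the distribution of neurons, its dual form, and comparison with independent neurons come from mean-field theory [14–16]. Our contribution is the exact quenched limit as $N$ and $M$ diverge, the phase diagram that follows from it, and the bounds at finite $K/M$. All results are proved in the appendices.

## II. Model

The student weights $w_1,\dots,w_K$ are unit vectors in $\mathbb R^N$, and the teacher weights $b_1,\dots,b_M$ are orthonormal. For a standard Gaussian input $\xi$, the outputs are

$$
\sigma(\xi)=\frac{\sqrt M}{K}\sum_{i=1}^K g(w_i\cdot\xi),\qquad
\tau(\xi)=\frac1{\sqrt M}\sum_{j=1}^M g(b_j\cdot\xi). \tag{2}
$$

This is the model of Ref. [7], except that $g$ may be any function with Lipschitz constant $L<\infty$.

Let $\|\cdot\|$ be the Gaussian $L^2$ norm, and let $\|\cdot\|_P$ be the empirical $L^2$ norm on $P$ independent inputs. With $u=\sigma-\tau$, the training and generalization errors are $\epsilon_t=\frac12\|u\|_P^2$ and $\varepsilon_g=\frac12\|u\|^2$. The quenched free energy per weight is

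$$
f_N=-\frac1{NK}\,\mathbb E\ln\int\prod_i d\omega(w_i)\,e^{-\beta P\epsilon_t},\qquad
\alpha=\frac{\beta P}{NK}. \tag{3}
$$

Here $\omega$ is the uniform probability measure on the sphere and $\mathbb E$ averages over the data. Brackets $\langle\cdot\rangle$ denote Gibbs averages. The *high-temperature ensemble* used in Ref. [7] has weight $e^{-\alpha NK\varepsilon_g}$ instead.

Expand $g=\sum_\ell \hat g_\ell h_\ell$ in orthonormal Hermite polynomials and put $c_\ell=\hat g_\ell^{\,2}$. With $Q_{ii'}=w_i\cdot w_{i'}$ and $R_{ij}=w_i\cdot b_j$,

$$
\varepsilon_g=\frac M2\sum_{\ell\ge1}c_\ell\Big|\frac1K\sum_i w_i^{\otimes\ell}-\frac1M\sum_j b_j^{\otimes\ell}\Big|^2
=\frac12\sum_{\ell\ge1}c_\ell\Big[\frac M{K^2}\sum_{i,i'}Q_{ii'}^\ell-2\tilde r_\ell+1\Big]. \tag{4}
$$

Throughout, $M\to\infty$ and $M/N\to\gamma\in[0,1]$ at fixed $\alpha>0$.

Our order parameter is a probability distribution $\rho$ on

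$$
\Delta=\{(m,s):\ m\ge0,\ s\ge0,\ m^2+s\le1\}.
$$

Here $m$ is the overlap of a unit with one teacher vector, and $s$ is its squared length outside the teacher subspace. The remainder $r=1-m^2-s$ is spread over that subspace. An overbar denotes the average over $\rho$. Define

$$
I(m,s)=\frac\gamma2\ln\frac\gamma r+\frac{1-\gamma}2\ln\frac{1-\gamma}{s},\qquad
\theta_2=\frac{\bar s}{1-\gamma},\qquad
\theta_\ell=1-\overline{m^\ell}\quad(\ell\ge3). \tag{5}
$$

A term of $I$ with zero prefactor is omitted. At $\gamma=1$ we restrict $\Delta$ to $s=0$ and set $\theta_2=0$. The variational problem is

$$
f(\alpha)=\min_\rho\big[\alpha\,\mathcal E(\rho)+\bar I\,\big],\qquad
\mathcal E(\rho)=\frac{(1-\gamma)c_2}{2}\theta_2^2+\frac12\sum_{\ell\ge3}c_\ell\theta_\ell^2 . \tag{6}
$$

This functional is convex. A distribution $\rho$ minimizes it if and only if it is supported on the global minima of its first variation,

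$$
V(m,s)=I(m,s)+\alpha\Big[c_2\theta_2\,s+\sum_{\ell\ge3}c_\ell\theta_\ell(1-m^\ell)\Big]. \tag{7}
$$

## III. Results and Discussion

**Result 1 (Appendix A).** *Suppose that $K/M\to\infty$ and $P/(NM)\to\infty$, and let $\rho$ minimize Eq. (6). Then*

$$
f_N\to f(\alpha),\qquad \mathbb E\langle\epsilon_t\rangle\to\mathcal E(\rho).
$$

*If also $P/(NM\ln^3N)\to\infty$, then*

$$
\varepsilon_g\to\mathcal E(\rho),\qquad \tilde r_\ell\to\overline{m^\ell}\quad(\ell\ge3,\ c_\ell>0),
$$

*in $L^1$ over the data and the Gibbs measure. The limiting error is continuous in $\alpha$. The same limits hold in the high-temperature ensemble whenever $K/M\to\infty$.*

Since $P/(NM)=\alpha K/(\beta M)$, at fixed $\beta$ the two conditions read $K\gg M$ and $K\gg M\ln^3N$. Over-parameterization thus makes the high-temperature ensemble exact at every fixed temperature. It also excludes a jump in the learning curve, even for sigmoidal units.

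If $c_2=0$, as for every odd activation, minimizing over $s$ replaces $I$ by $-\frac12\ln(1-m^2)$. The whole learning curve is then independent of $\gamma$.

From now on $g$ is the ReLU. Then $c_1=1/4$, the higher odd coefficients vanish, and the $a_n=c_{2n}$ are given by [5]

$$
k(x)=\sum_{n\ge1}a_nx^n=\frac{\sqrt{1-x}+\sqrt x\arcsin\sqrt x-1}{2\pi},\qquad
\psi(x)=k(x)-\frac{x}{4\pi}. \tag{8}
$$

We write $x=m^2$. In statements about $K\gg M$, $\varepsilon_g$ denotes the limit in Result 1.

### A. Solutions for $K\gg M$ with $\gamma=0$

**Result 2 (Appendix B).** *The minimizer is a single atom with $s=1-x$, and*

$$
\varepsilon_g=\tfrac12\big[k(1)-2k(x)+k(x^2)\big]. \tag{9}
$$

*For $\alpha\le2\pi$ one has $x=0$. For $\alpha>2\pi$, $x$ is the unique solution in $(0,1)$ of*

$$
\frac{2\pi}{\alpha}=(1-x)\Big[\frac{\arcsin\sqrt x}{\sqrt x}-\arcsin x\Big]. \tag{10}
$$

This proves the threshold $2\pi$ and the ultra-wide plateau $1/8-1/(4\pi)$ of Ref. [7], and it supplies the specialized branch. The terms dropped in that work matter on this branch. For a perfectly aligned student with $M/K\to0$, the truncated error equals $1/8-1/(2\pi)<0$, whereas Eq. (9) tends to zero.

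### B. Solutions for $K\gg M$ with $0<\gamma\le1$

Put $\lambda=\alpha\theta_2/(2\pi)$, and let $z_\lambda(x)$ be the positive root of

$$
\frac\gamma z+\frac{1-\gamma}{z+\lambda}=1-x. \tag{11}
$$

Let $\lambda_0(\alpha)=\alpha v/(2\pi)$, where $v\in(0,1)$ solves

$$
\alpha=\frac{2\pi(1-v)}{v^2\,[1-(1-\gamma)v]}. \tag{12}
$$

**Result 3 (Appendix B).** *The minimizer is unique and has at most two atoms. A fraction $1-p$ of the units is unspecialized. Each remaining unit has squared overlap $x\in(0,1)$ with one teacher vector, and*

$$
\varepsilon_g=\frac{1-\gamma}{8\pi}\theta_2^2+\frac12\big[\psi(1)-2p\,\psi(x)+p^2\psi(x^2)\big]. \tag{13}
$$

*Let $\alpha_c(\gamma)$ be the unique solution of*

$$
\alpha=\min_{0<x<1}\frac1{2\psi(x)}\int_0^x z_{\lambda_0(\alpha)}(t)\,dt . \tag{14}
$$

1. *One has $p=0$ exactly when $\alpha\le\alpha_c$. There $\theta_2=v$ if $\gamma<1$.*
2. *At $\alpha_c$ the error is continuous but not differentiable. As $\alpha\downarrow\alpha_c$, $p\to0$ while $x$ stays bounded away from zero.*
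3. *For all sufficiently large $\alpha$, $p=1$.*
4. *The threshold obeys $2\pi\le\alpha_c(\gamma)\le\alpha_c(1)$ and $\alpha_c(\gamma)=2\pi+O(\sqrt\gamma)$.*

Above the threshold the parameters satisfy

$$
\begin{aligned}
z_\lambda(x)&=2\alpha\big[\psi'(x)-px\,\psi'(x^2)\big],\\
\int_0^x z_\lambda(t)\,dt&\le2\alpha\big[\psi(x)-p\,\psi(x^2)\big]\quad\text{with equality if }p<1,\\
\theta_2&=\frac{1-p}{z_\lambda(0)+\lambda}+\frac p{z_\lambda(x)+\lambda}\qquad(\gamma<1).
\end{aligned} \tag{15}
$$

A finite $\gamma$ therefore changes the mechanism of the transition. At $\gamma=0$, all units acquire a small overlap together. At $\gamma>0$, a small fraction of units acquires a finite overlap while the others remain unspecialized.

At $\gamma=1$ one has $z_\lambda(x)=1/(1-x)$. The error stays at $1/8-3/(8\pi)$ until

$$
\alpha_c(1)=\min_{0<x<1}\frac{-\pi\ln(1-x)}{\sqrt{1-x}+\sqrt x\arcsin\sqrt x-1-x/2}\approx135, \tag{16}
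$$

with the minimum near $x=0.8$. The plateau is long because only the small coefficients $c_4,c_6,\dots$ reward specialization.

### C. Solutions for finite $K/M$

The disappearance of the transition was reported in Ref. [7] for $K=M$, which Result 1 does not cover. The transition survives there too.

**Result 4 (Appendix C).** *In the high-temperature ensemble, let $K/M\to\kappa\in(0,\infty)$ and $\gamma\in[0,1]$. Then $\langle\tilde r_4\rangle\to0$ for $\alpha<1$, while $\liminf\langle\tilde r_4\rangle>0$ for all sufficiently large $\alpha$.*

For $K=M$, Eq. (4) gives $\varepsilon_g\ge\psi(1)(1-\tilde r_4)$. The plateau value $\psi(1)=1/4-3/(4\pi)$ of Ref. [7] is thus a floor for unspecialized students. By Result 5 below, the equilibrium student eventually passes beneath it.

### D. Solutions at large $\alpha$

**Result 5 (Appendices B and C).** *For $K\gg M$ and every $\gamma\in[0,1]$,*

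$$
\varepsilon_g\sim\frac1{3\alpha}\qquad(\alpha\to\infty). \tag{17}
$$

*In the high-temperature ensemble with $K=\kappa M$, for a fixed integer $\kappa\ge1$ and all sufficiently large $\alpha$,*

$$
\limsup_{N\to\infty}\Big|\int_0^\alpha\langle\varepsilon_g\rangle\,d\alpha'-\Big(\frac13+\frac1{6\kappa}\Big)\ln\alpha\Big|\le C_\kappa, \tag{18}
$$

*where $C_\kappa$ depends only on $\kappa$.*

At $\kappa=1$, Eq. (18) agrees with the law $1/(2\alpha)$ of Refs. [5,7,8]. To interpret the general coefficient, consider the $\kappa$ students attached to one teacher unit. Their mean displacement costs a quadratic error. Their $\kappa-1$ relative displacements cost only a cubic error, a flatness known from studies of gradient descent [17,18]. Equipartition assigns $1/2$ to the first mode and $1/3$ to each of the others.

## IV. Conclusion

For $K\gg M$, the quenched SCM reduces to the convex problem (6), for every Lipschitz activation and every ratio of teacher width to input dimension. For ReLU its solution has at most two atoms, which gives the full learning curve. The threshold $2\pi$ is exact at $\gamma=0$. At finite $\gamma$ the transition persists and opens a phase in which two kinds of units coexist.

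Several questions remain open. At finite $K/M$ we prove that a transition exists, but we do not determine its position or order. We do not show that the coexistence phase occupies a single interval of $\alpha$. Result 1 excludes $P\asymp NM$, where fluctuations of the training set should matter. Finally, all results concern equilibrium and do not bound the time needed to reach it.

## Appendix A: Derivation of the quenched free energy

Choose coordinates in which $b_j$ is the $j$th basis vector, and put $\gamma_N=M/N$ and $\bar b=M^{-1}\sum_jb_j$. For a unit vector $w$, write $R_j=w\cdot b_j$ and $s(w)=1-\sum_{j\le M}R_j^2$. Constants $c,C>0$ do not depend on $N,M,K,P$. Relative entropy is denoted by $\mathrm{KL}$.

A minimizer of Eq. (6) exists because $\Delta$ is compact, $\mathcal E$ is weakly continuous, and $I\ge0$ is lower semicontinuous. Differentiating toward a point mass gives $V\ge\bar V$ everywhere. This is the criterion stated with Eq. (7), and convexity makes it sufficient. In particular,

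$$
\min V=\bar I+2\alpha\mathcal E=f+\alpha\mathcal E. \tag{A1}
$$

By strict convexity, all minimizers share those $\theta_\ell$ that have a positive coefficient in $\mathcal E$. As $\alpha$ varies, limit points of minimizers are minimizers. Hence these $\theta_\ell$, and $\mathcal E$, are continuous in $\alpha$.

### 1. Lower bound

Fix a minimizer and define the candidate residual

$$
u_*=\frac1{\sqrt M}\Big[\hat g_2\theta_2\sum_{j\le N}(\gamma_N-\mathbf 1_{j\le M})h_2(\xi_j)-\sum_{\ell\ge3}\hat g_\ell\theta_\ell\sum_{j\le M}h_\ell(\xi_j)\Big].
$$

Hermite orthogonality gives $\|u_*\|^2\to2\mathcal E$. Also $\|\nabla u_*\|\le C$, since $\sum_\ell\ell c_\ell\le L^2$.

Write $u=K^{-1}\sum_iu_{w_i}$ with $u_w=\sqrt M\,g(w\cdot\xi)-\tau$. The $L^2$ inner product of $u_*$ and $u_w$ is

$$
U(w)=(u_*,u_w)=c_2\theta_2\,s(w)+\sum_{\ell\ge3}c_\ell\theta_\ell\Big(1-\sum_jR_j^\ell\Big).
$$

Let $\eta=\sup_w|(u_*,u_w)_P-U(w)|$. Completing the square gives, for every student,

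$$
\epsilon_t\ge\frac1K\sum_iU(w_i)-\eta-\frac12\|u_*\|_P^2+\frac12\|u-u_*\|_P^2. \tag{A2}
$$

To bound $\eta$, subtract $g(0)$ from $g$, which leaves $u_w$ unchanged. Symmetrization and the contraction inequality [19, Lemma 6.3 and Theorem 4.12] give, with independent random signs $\varsigma_\mu$,

$$
\mathbb E\eta\le CL\sqrt M\;\mathbb E\Big|\frac1P\sum_\mu\varsigma_\mu u_*(\xi^\mu)\xi^\mu\Big|
\le CL\sqrt{\frac MP}\;\big\|\,|\xi|\,u_*\big\|.
$$

Gaussian integration by parts yields $\|\,|\xi|u_*\|^2\le2N\|u_*\|^2+4\|\nabla u_*\|^2$. Therefore $\mathbb E\eta\le C\sqrt{NM/P}\to0$.

Next consider $Z_1=\int e^{-\alpha NU}d\omega$. Fix an integer $q\ge2$. Let $S$ index the $q$ largest $|R_j|$, and put $m^2=\sum_{j\in S}R_j^2$. The other overlaps are at most $q^{-1/2}$ in modulus, so

$$
\sum_jR_j^\ell\le m^\ell+q^{-1/2}\qquad(\ell\ge3). \tag{A3}
$$

There are at most $M^q=e^{o(N)}$ sets $S$. For any fixed set, $(m^2,r,s)$ has under $\omega$ the Dirichlet law with parameters $(q/2,(M-q)/2,(N-M)/2)$, whose exponential rate is $I$. At $\gamma=1$, $U$ does not involve $s$, and the beta law of $m^2$ has rate $I(m,0)$. Since $0\le\theta_\ell\le1$ for $\ell\ge3$, Laplace's method followed by $q\to\infty$ gives

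$$
\liminf\Big(-\frac1N\ln Z_1\Big)\ge\min V. \tag{A4}
$$

Let $G$ be the Gibbs measure and $d\nu=e^{-\alpha NU}d\omega/Z_1$. Insert Eqs. (A1), (A2) and (A4) into the identity

$$
f_N=\alpha\,\mathbb E\langle\epsilon_t\rangle+\frac{\mathbb E\,\mathrm{KL}(G|\omega^{\otimes K})}{NK}.
$$

The result is

$$
f_N\ge f-o(1)+\frac\alpha2\,\mathbb E\big\langle\|u-u_*\|_P^2\big\rangle+\frac{\mathbb E\,\mathrm{KL}(G|\nu^{\otimes K})}{NK}. \tag{A5}
$$

### 2. Upper bound

In the Gibbs variational principle, take independent units with a law $\mu$ that does not depend on the data. With $u_\mu=\int u_w\,d\mu$, this gives

$$
f_N\le\frac\alpha2\|u_\mu\|^2+\frac{\alpha M}{2K}\sum_{\ell\ge1}c_\ell+\frac1N\mathrm{KL}(\mu|\omega). \tag{A6}
$$

To construct $\mu$, draw $(m,s)$ from $\rho$ and $j$ uniformly from $1,\dots,M$. Set

$$
w=\tilde w/|\tilde w|,\qquad \tilde w=mb_j+(1-m)\bar b+\zeta .
$$

The components of $\zeta$ are independent centered Gaussians. Their variance is $r/M$ in the teacher directions and $s'/N$ in the others, where $s'=s/(1-\gamma)$, or $s'=1$ if $\gamma=1$. If $\gamma=0$, first multiply $(m^2,s)$ by $1-\delta$, so that $r\ge\delta$, and let $\delta\to0$ at the end.

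Normalization maps $\mathcal N(0,\mathrm{Id}/N)$ to $\omega$ and cannot increase relative entropy. Convexity and the formula for Gaussian relative entropy give

$$
\frac1N\mathrm{KL}(\mu|\omega)\le\int\Big[\frac{\gamma_N}2\ln\frac{\gamma_N}r-\frac{1-\gamma_N}2\ln s'\Big]d\rho+o(1)\to\bar I .
$$

For the energy, write $\|u_\mu\|^2=\sum_\ell c_\ell A_\ell$ with

$$
A_\ell=M\Big|\int w^{\otimes\ell}d\mu-\frac1M\sum_jb_j^{\otimes\ell}\Big|^2 .
$$

Gaussian concentration shows that $|\tilde w|\to1$, and that $|\tilde w|\ge1/2$ except with probability $e^{-cM}$. There are three cases.

*Order $\ell=1$.* By symmetry $\int w\,d\mu=t\bar b$, where $t=\int\sum_jR_j\,d\mu$. The sum of the first $M$ components of $\tilde w$ is Gaussian with mean $1$ and variance $r$. Hence $t\to1$ and $A_1=(1-t)^2\to0$.

*Order $\ell=2$.* By symmetry $\int ww^{\mathsf T}d\mu$ is scalar on three subspaces. Its eigenvalue is $O(1/M)$ along $\bar b$ and $(1-\bar s+o(1))/M$ on the rest of the teacher subspace. Its trace on the complement is $\int s(w)\,d\mu$. Thus

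$$
A_2=\bar s^{\,2}+\frac M{N-M}\Big(\int s(w)\,d\mu\Big)^2+o(1)\to(1-\gamma)\theta_2^2 .
$$

For $\gamma=1$, use $\int s(w)\,d\mu\le4(N-M)/N+e^{-cM}$. The middle term is absent if $M=N$.

*Orders $\ell\ge3$.* Two independent draws $w,w'$ choose the same teacher with probability $1/M$. In that case $w\cdot w'-mm'\to0$. Otherwise $w\cdot w'$ is $O(M^{-1/2})$ in $L^3$. The same bound holds for the overlap of $w$ with any teacher it did not choose. Expanding the square gives

$$
A_\ell\to\big(\overline{m^\ell}\big)^2-2\overline{m^\ell}+1=\theta_\ell^2,
$$

with $A_\ell\le C$ uniformly in $\ell$.

Dominated convergence now gives $\|u_\mu\|^2\to2\mathcal E$, so $\limsup f_N\le f$. Hence $f_N\to f$, Eq. (A4) is sharp, and both nonnegative remainders in Eq. (A5) vanish. The triangle inequality gives $\mathbb E\langle\epsilon_t\rangle\to\mathcal E$. In the high-temperature ensemble the same proof applies with $\eta=0$ and $\|\cdot\|_P=\|\cdot\|$.

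### 3. Generalization error and overlaps

We use Theorem 1 of Ref. [20], specialized to the squared loss. Suppose this loss is bounded by $b$ on a function class. Let $\mathcal R$ be the Rademacher complexity of the class, maximized over the $P$ inputs. Then, with probability at least $1-\delta$, every member satisfies

$$
\text{population loss}\le2\,(\text{empirical loss})+C\Big[\mathcal R^2\ln^3P+\frac{b\ln(1/\delta)}P\Big].
$$

Let $A=\{|\xi|\le2\sqrt N\}$. On $A$, every student has $|u|\le B=4L\sqrt{NM}$. Apply the theorem to the functions $u\mathbf 1_A$, with label $y$ equal to $u_*\mathbf 1_A$ clipped to $[-B,B]$. Then $b\le CNM$, contraction gives $\mathcal R^2\le CNM/P$, and $|u\mathbf 1_A-y|\le|u-u_*|$ pointwise.

The truncation errors vanish. Indeed, $\|u\mathbf 1_{A^c}\|\to0$ uniformly over students. Also $\|y-u_*\|\to0$, because $\|\nabla u_*\|\le C$ and the Gaussian logarithmic Sobolev inequality make $u_*^2$ uniformly integrable. Integrating the tail bound yields

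$$
\mathbb E\langle\|u-u_*\|^2\rangle\le C\,\mathbb E\langle\|u-u_*\|_P^2\rangle+C\frac{NM\ln^3P}{P}+o(1).
$$

This tends to zero when $P\gg NM\ln^3N$, so $\varepsilon_g\to\mathcal E$. For $\ell\ge3$, the component of $u-u_*$ along $M^{-1/2}\sum_{j\le M}h_\ell(\xi_j)$ is $\hat g_\ell(\tilde r_\ell-\overline{m^\ell})$. This completes the proof of Result 1.

Finally, suppose $c_4>0$. Note that $\theta_4>0$, since $I=\infty$ at $m=1$. If two overlaps of $w$ exceed $\delta$ in modulus, Eq. (A3) improves by $2\delta^4$ at $\ell=4$. Such $w$ therefore have $\nu$-probability at most $e^{-cN}$. By the entropy inequality, their mean number is at most

$$
\frac{\mathbb E\,\mathrm{KL}(G|\nu^{\otimes K})+K\ln2}{cN}=o(K).
$$

Thus almost every unit has at most one macroscopic overlap, and the moments $\tilde r_\ell$ identify $p$ in Result 3 as a fraction of units.

## Appendix B: Minimization of the ReLU free energy

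Equation (8) gives

$$
4\pi k'(x)=\frac{\arcsin\sqrt x}{\sqrt x}=\int_0^1\frac{dt}{\sqrt{1-t^2x}},\qquad
4\pi na_n=\frac{4^{1-n}}{2n-1}\binom{2n-2}{n-1}. \tag{B1}
$$

Hence $4\pi na_n\le1$, the sequence $n^2a_n$ decreases strictly, and $a_n\asymp n^{-5/2}$. Define

$$
D(x)=2\alpha\sum_{n\ge2}na_n\theta_{2n}x^{n-1}.
$$

### 1. The case $\gamma=0$

At fixed $s$, $V$ decreases strictly with $x$. So $\rho$ is supported on $s=1-x$, and $\theta_{2n}=1-\overline{x^n}$ holds also for $n=1$. Since $\theta_{2n}/n$ is nonincreasing, $d_n=2\alpha na_n\theta_{2n}$ decreases strictly. Along $s=1-x$,

$$
2(1-x)\frac{dV}{dx}=1-d_1+\sum_{n\ge1}(d_n-d_{n+1})x^n .
$$

The right side increases strictly, so $V$ has exactly one minimum and $\rho$ is an atom. The atom $x=0$ is self-consistent exactly when $d_1=\alpha/(2\pi)\le1$. An interior atom is self-consistent exactly when Eq. (10) holds. Uniqueness of $\theta_2$ completes the proof of Result 2.

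### 2. Two atoms for $\gamma>0$

Minimizing $V$ over $s$ gives $r=\gamma/z$ and $s=(1-\gamma)/(z+\lambda)$, with $z=z_\lambda(x)$. Up to a constant, the resulting potential is

$$
W(x)=\frac12\int_0^x[z_\lambda(t)-D(t)]\,dt .
$$

Equation (11) implies

$$
\max\Big\{\frac\gamma{1-x},\ \frac1{1-x}-\lambda\Big\}\le z_\lambda(x)\le\frac1{1-x}. \tag{B2}
$$

Thus $W$ is analytic on $[0,1)$, has $W'(0)>0$, and diverges at $1$. We show that $\{W'<0\}$ is an interval.

Put $y=\sqrt{1-x}$ and $H(y)=yD(1-y^2)$. The left side of Eq. (11) decreases in $z$, so $D>z_\lambda$ is equivalent to

$$
H(y)\Big[H(y)+\lambda y-\frac1y\Big]>\gamma\lambda . \tag{B3}
$$

We claim that $H$ is concave. Write

$$
D(x)=2\alpha\int d\rho\int_{m^2}^1\chi(tx)\,dt,\qquad
\chi(x)=\sum_{n\ge2}n^2a_nx^{n-1}=\frac1{8\pi}\Big[\frac{\arcsin\sqrt x}{\sqrt x}+\frac1{\sqrt{1-x}}-2\Big].
$$

By Eq. (B1), $D$ is a positive mixture of the functions $(1-tx)^{-1/2}-1$ with $0\le t\le1$. Hence $H$ is a positive mixture of the functions $y(1-t+ty^2)^{-1/2}-y$. Each has the nonincreasing derivative $(1-t)(1-t+ty^2)^{-3/2}-1$, which proves the claim.

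Both factors in Eq. (B3) are therefore concave, and $H>0$ on $(0,1)$. Their product is log-concave on the interval where the second factor is positive. So Eq. (B3) defines an interval, possibly empty, and $W$ has at most one local minimum besides $x=0$.

This proves the two-atom form. It is unique because the $\theta_\ell$ are. Substituting $\theta_{2n}=1-px^n$ for $n\ge2$ gives Eq. (13). Equations (15) express $W'(x)=0$, $W(x)\le W(0)$, and the definition of $\theta_2$.

### 3. The transition

Among distributions supported on $m=0$, the minimizer is an atom. For $\gamma<1$, setting $\theta_2=v=1/(z_\lambda(0)+\lambda)$ in Eq. (11) gives Eq. (12) and

$$
\lambda_0=\frac{1-v}{v[1-(1-\gamma)v]}.
$$

Both $\alpha$ and $\lambda_0$ have negative derivative in $v$. Hence $\lambda_0$ increases with $\alpha$, and the restricted minimum $f_0(\alpha)$ is analytic. At $\gamma=1$, nothing depends on $\lambda$ and $f_0$ is linear.

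By Eq. (7), this atom is the global minimizer exactly when

$$
\frac12\int_0^xz_{\lambda_0}(t)\,dt\ge\alpha\psi(x)\quad\text{for all }x\in[0,1). \tag{B4}
$$

The ratio in Eq. (14) diverges at both endpoints. Its minimum is continuous and nonincreasing in $\alpha$, because $z_\lambda$ is nonincreasing in $\lambda$. This proves that $\alpha_c$ is unique, and it proves item 1.

Let $x_c$ attain the minimum at $\alpha_c$. For $\alpha>\alpha_c$, move a weight $p$ from the unspecialized atom to $x_c$, with the optimal $s$. The functional changes by at most $-p(\alpha-\alpha_c)\psi(x_c)+Cp^2$. Therefore

$$
f\le f_0-c(\alpha-\alpha_c)^2
$$

just above $\alpha_c$, whereas $f=f_0$ below it. Since $f'=\mathcal E$, the error cannot be differentiable at $\alpha_c$.

At a specialized atom, $\gamma\le z_\lambda(x)=D(x)\le2\alpha\psi'(x)$. This keeps $x$ away from zero. By continuity $px^2=1-\theta_4\to0$ as $\alpha\downarrow\alpha_c$, which proves item 2.

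For item 4, the upper bound in Eq. (B2) gives $\alpha_c(\gamma)\le\alpha_c(1)$. If $\alpha\le2\pi$, then $\lambda_0\le1$. The left side of Eq. (B4) is then at least $\sum_{n\ge2}x^n/(2n)\ge2\pi\psi(x)$, so $\alpha_c\ge2\pi$.

At $\alpha_c$, Eq. (12) shows that the unspecialized atom has $r\ge1-v\ge1-\sqrt{2\pi/\alpha_c}$. Raising $x$ to $r/2$ at fixed $s$ cannot lower $V$. With $a_2=1/(48\pi)$, this gives

$$
\frac\gamma2\ln2\ge\alpha_ca_2\frac{r^2}4\ge\frac{r^2}{96}.
$$

Hence $1-\sqrt{2\pi/\alpha_c}\le6\sqrt\gamma$, which completes item 4.

### 4. Large $\alpha$

Distributions with finite $\bar I$ can make $\mathcal E$ arbitrarily small. Thus $\mathcal E\to0$ as $\alpha\to\infty$, which forces $p\to1$ and $\delta=1-x\to0$.

Let $\gamma>0$. Since $\theta_{2n}\le n\theta_4/2$ for $n\ge2$,

$$
\gamma/\delta\le D(x)\le\alpha\theta_4\chi(x)\le\alpha\theta_4\,\delta^{-1/2}.
$$

Consequently $W(x)\le\frac12\ln(1/\delta)-a_2x^2\gamma\,\delta^{-1/2}<0$ for large $\alpha$. The point $x=0$ is then not a global minimum, so $p=1$. This is item 3.

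For every $\gamma$ we now have a single atom, with $\theta_2\le\delta$ and $D(x)\le1/\delta\le D(x)+\lambda$. In particular $\lambda=O(\alpha\delta)$. The expansion $\psi'(1-\delta)=\psi'(1)-\sqrt\delta/(4\pi)+O(\delta)$ gives

$$
\frac1\delta\sim\frac{\sqrt2-1}{2\pi}\,\alpha\sqrt\delta,\qquad
\varepsilon_g\sim\frac{\sqrt2-1}{6\pi}\,\delta^{3/2}.
$$

Eliminating $\delta$ proves Eq. (17).

## Appendix C: Derivation of the bounds at finite $K/M$

Here $Z$ and $f_N$ refer to the high-temperature ensemble, and constants may depend on $\kappa$. For a unit vector $w$ and $|t|\le1$,

$$
\big\|g((w+t)\cdot\xi)-g(w\cdot\xi)-\Theta(w\cdot\xi)\,t\cdot\xi\big\|^2\le2|t|^3, \tag{C1}
$$

where $\Theta$ is the step function. Indeed, the remainder is at most $|t\cdot\xi|$ and vanishes unless $|w\cdot\xi|\le|t\cdot\xi|$. In a plane containing $w$ and $t$, that event occupies at most a fraction $|t|$ of the directions.

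### 1. Removal of the linear term

Put $\bar w=K^{-1}\sum_iw_i$ and write $\varepsilon_g=\varepsilon_{\rm ev}+\frac M8|\bar w-\bar b|^2$, where $\varepsilon_{\rm ev}$ collects the even orders of Eq. (4). Let $Z_{\rm ev}$ be the partition function of $\varepsilon_{\rm ev}$. We show that

$$
e^{-o(NK)}Z_{\rm ev}\le Z\le Z_{\rm ev}. \tag{C2}
$$

Only the left inequality needs proof. Jensen's inequality gives $Z_{\rm ev}\ge e^{-CNK}$, so at least half of $Z_{\rm ev}$ comes from a set $\{\varepsilon_{\rm ev}\le C'\}$. On this set, the $\ell=2$ term bounds the operator norm of $\Sigma=K^{-1}\sum_iw_iw_i^{\mathsf T}$ by $CM^{-1/2}$.

The even energy is invariant under each flip $w_i\to-w_i$. Averaging over flips shows that some choice gives $\sum_i\operatorname{sgn}(w_i\cdot\xi)$ a fourth moment of at most $3K^2$. We impose this condition at a cost of at most $2^{-K}$. Projection on linear functions then gives $|\bar w|\le CM^{-1/2}$.

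Cover the possible values of $\bar b-\bar w$ by $e^{O(N\ln M)}$ balls of radius $1/M$. For some center $t$ with $|t|\le CM^{-1/2}$, the remaining configurations with $|\bar w+t-\bar b|\le1/M$ carry weight at least $e^{-o(NK)}Z_{\rm ev}$.

Apply $w_i\mapsto(w_i+t)/|w_i+t|$ to these configurations. This map is injective, with total Jacobian $e^{O(NK|t|)}=e^{o(NK)}$. The translation reduces the odd part of $u$ to $o(1)$. By Eq. (C1) and the fourth-moment bound, it changes the even part by at most

$$
C\sqrt M\big(|t|K^{-1/2}+|t|^{3/2}\big)=o(1).
$$

The normalization changes $u$ by at most $C\sqrt M[(t^{\mathsf T}\Sigma t)^{1/2}+|t|^2]=o(1)$. The new $\varepsilon_g$ thus equals the old $\varepsilon_{\rm ev}$ up to $o(1)$, which proves Eq. (C2).

### 2. The unspecialized phase

Let $\alpha<1$, and consider the tilted weight $\exp[-NK(\alpha\varepsilon_{\rm ev}-\tilde r_4/32)]$. Given the other units, unit $i$ has density proportional to $e^{-N\Phi+NY}$, where

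$$
\Phi(w)=\frac{\alpha M}K\sum_{i'\ne i}k\big((w\cdot w_{i'})^2\big)+\frac{\alpha}{4\pi}|w_\perp|^2,\qquad
Y=\sum_j\Big[\alpha\psi(R_j^2)+\frac{R_j^4}{32}\Big].
$$

Here $w_\perp$ is the component outside the teacher subspace. Since $\psi(1)<1/32$, we have $0\le Y\le\frac1{16}\sum_jR_j^4$.

The function $t\mapsto k(t^2)$ has derivative $(\arcsin t)/(2\pi)$. Extend it linearly beyond $[-1,1]$. It is then even and convex, and $t$ times its derivative is at most $t^2/4$. Thus $\Phi$ extends to an even convex function on $\mathbb R^N$.

Let $E_z$ denote the average under the density proportional to $e^{-N\Phi-Nz|w|^2/2}$ on $\mathbb R^N$. This law is centered and $Nz$-strongly log-concave. It therefore has Poincaré constant and sub-Gaussian variance at most $1/(Nz)$ [21, Chapters 4 and 5]. Integration by parts gives

$$
1-zE_z|w|^2=E_z[w\cdot\nabla\Phi]\in\Big[0,\frac\alpha{4z}\Big].
$$

So $E_{1/2}|w|^2\ge2-\alpha>1$ and $E_1|w|^2\le1$. With $\delta=N^{-1/4}$, choose $z\in[1/2,1]$ such that $E_z|w|^2=1+\delta$. By Chebyshev's inequality, the shell $1\le|w|\le1+\delta$ has probability at least $1/2$ for large $N$.

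Since $\Phi$ increases along rays, we can compare the numerator below with the shell $1-\delta\le|w|\le1$, and the denominator with the outer shell. For any set $S$ of $q$ teacher indices, and $m^2=\sum_{j\in S}R_j^2$, this gives

$$
\frac{\int e^{-N\Phi+Nm^2/8}d\omega}{\int e^{-N\Phi}d\omega}\le2e^{CN\delta}E_ze^{Nm^2/8}\le2^{1+q/2}e^{CN\delta}.
$$

Now use $\sum_jR_j^4\le\max_Sm^2+1/q$, sum over $S$, and let $q\to\infty$ after $N$. The average of $\exp(N\sum_jR_j^4/8)$ under the normalized weight $e^{-N\Phi}d\omega$ is then $e^{o(N)}$, uniformly in the other units.

By the bounds on $Y$, the tilted conditional average of $\exp(N\sum_jR_j^4/16)$ is also $e^{o(N)}$. Jensen's inequality shows that the tilted mean of $\tilde r_4$ vanishes. By convexity in the tilt, the tilted partition function is at most $e^{o(NK)}Z_{\rm ev}$. Equation (C2) now gives $\langle e^{NK\tilde r_4/32}\rangle\le e^{o(NK)}$ in the original model. Hence $\langle\tilde r_4\rangle\to0$.

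### 3. The specialized phase

Each order in Eq. (4) is nonnegative, and so are the off-diagonal terms at even orders. Using $\tilde r_2\le1$ and $\tilde r_{2n}\le\tilde r_4$ for $n\ge2$, we obtain

$$
\varepsilon_g\ge\varepsilon_0-\psi(1)\tilde r_4-o(1),\qquad
\varepsilon_0=\frac{a_1}2\Big(\frac1\kappa-1\Big)_++\frac{\psi(1)}2\Big(\frac1\kappa+1\Big). \tag{C3}
$$

Assign students to teachers as evenly as possible. Draw each student independently from a spherical cap of radius $\delta$ around its teacher. Students of different teachers have mean squared overlap $O(\delta^2/N)$. The mean of $\varepsilon_{\rm ev}$ is therefore at most $\varepsilon_1+O(\delta^2)+o(1)$, where

$$
\varepsilon_1=\frac{k(1)\,\phi(1-\phi)}{2\kappa^2}
$$

and $\phi$ is the fractional part of $\kappa$. Equation (C2), the variational principle and $\alpha\langle\varepsilon_g\rangle\le f_N$ give

$$
\limsup\langle\varepsilon_g\rangle\le\varepsilon_1+C\delta^2+\frac C\alpha\ln\frac2\delta .
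$$

It remains to check that $\varepsilon_1<\varepsilon_0$. For $\kappa<1$ the difference is $\psi(1)$. For $\kappa\ge1$, use

$$
\frac{k(1)}{\psi(1)}=\frac{\pi-2}{\pi-3}<9,\qquad 9\phi(1-\phi)<2+3\phi\le\kappa(\kappa+1).
$$

Taking $\delta$ small and then $\alpha$ large in Eq. (C3) proves Result 4.

### 4. The asymptotic coefficient

Let $\kappa$ be an integer and put $\Lambda=1/3+1/(6\kappa)$. Constants now depend only on $\kappa$. The integral in Eq. (18) equals $f_N$, so we must show that $f_N=\Lambda\ln\alpha+O(1)$.

*Upper bound.* Put $\delta=\alpha^{-1/3}$. Independently for each teacher $j$, take $\kappa$ students

$$
w_i=\sqrt{1-|t_i|^2}\,b_j+t_i,\qquad t_i\perp b_j .
$$

Choose the $t_i$ uniformly subject to $|t_i|\le\delta$ for $i<\kappa$ and $|\sum_it_i|\le\delta^{3/2}$. The relative entropy per weight is at most $\Lambda\ln\alpha+o(1)$.

Write $u=M^{-1/2}\sum_j\varphi_j$, where $\varphi_j$ is the average activation of cluster $j$ minus that of its teacher. Equation (C1) gives $\|\varphi_j\|^2\le C\delta^3$. The trial average of $\varphi_j$ is $|\xi|$ times a mean-zero function on the sphere that is symmetric about $b_j$.

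By the Funk–Hecke formula, zonal harmonics about orthogonal axes have correlation zero in odd degree. In degree $2n\ge2$, the correlation has modulus

$$
\prod_{l=1}^n\frac{2l-1}{N+2l-3}\le\frac1{N-1}.
$$

Since $M\le N$, the trial mean of $\|u\|^2$ is at most $2C\delta^3=2C/\alpha$. The variational principle gives $f_N\le\Lambda\ln\alpha+C$.

*Lower bound.* As in singular learning theory [22], we bound the volume of $\{\varepsilon_g\le\epsilon\}$ for small $\epsilon$. Let $j(i)$ maximize $|R_{ij}|$. Let $\varsigma_i$ be the sign of that overlap and $x_i$ its square. Bessel's inequality and $\sum_jR_{ij}^{2n}\le x_i^{n-1}$ give

$$
2\epsilon\ge\sum_{n\ge2}a_n(1-\tilde r_{2n})^2\ge\sum_{n\ge2}a_n\Big[\frac1K\sum_i(1-x_i^{n-1})\Big]^2.
$$

The term $n=2$ yields $\sum_i(1-x_i)\le CK\sqrt\epsilon$. The terms $n\ge1+1/t$ show that the fraction of units with $1-x_i\ge t$ is at most $C\sqrt\epsilon\,t^{-3/4}$. Integrating against $dt/t$, with $\ln_+=\max(\ln,0)$, gives

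$$
\sum_i\ln_+\frac{1-x_i}{\epsilon^{2/3}}\le CK. \tag{C4}
$$

Next contract the $\ell=4$ tensor in Eq. (4) with each $b_j^{\otimes3}$. The Cauchy–Schwarz inequality gives

$$
\sum_j\Big|\sum_iR_{ij}^3w_i-\kappa b_j\Big|\le CM\sqrt\epsilon .
$$

Replacing $R_{ij}^3$ by $\varsigma_i\mathbf 1_{j=j(i)}$ changes this sum by at most $\frac52\sum_i(1-x_i)$. Hence

$$
\sum_j\varrho_j\le CM\sqrt\epsilon,\qquad
\varrho_j=\Big|\sum_{i:\,j(i)=j}\varsigma_iw_i-\kappa b_j\Big|. \tag{C5}
$$

An empty cluster has $\varrho_j=\kappa$. The number of nonempty clusters is therefore $M'\ge M(1-C\sqrt\epsilon)$.

Fix the assignments, the signs, and the integers

$$
l_i=\Big\lceil\ln_+\frac{1-x_i}{\epsilon^{2/3}}\Big\rceil,\qquad
l_j'=\Big\lceil\ln_+\frac{\varrho_j}{\sqrt\epsilon}\Big\rceil .
$$

By Eqs. (C4) and (C5) these integers sum to at most $CK$, so there are $e^{o(NK)}$ choices in all.

Distinguish the first unit of each nonempty cluster. Every other unit lies in a ball of radius $\sqrt2\,\epsilon^{1/3}e^{l_i/2}$. Given those units, the distinguished one lies in a ball of radius $\epsilon^{1/2}e^{l_j'}$. A ball of radius $\varrho$ has $\omega$-measure at most $(C\varrho)^{N-1}$. For fixed $\epsilon$ and large $N$ it follows that

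$$
\frac1{NK}\ln\omega^{\otimes K}\{\varepsilon_g\le\epsilon\}\le\Big(\frac13+\frac{M'}{6K}\Big)\ln\epsilon+C\le\Lambda\ln\epsilon+C'.
$$

After enlarging $C'$, the final bound holds trivially for all larger $\epsilon$. Therefore

$$
Z\le\sum_{n\ge1}e^{-(n-1)NK}\,\omega^{\otimes K}\{\varepsilon_g\le n/\alpha\}\le e^{-NK(\Lambda\ln\alpha-C)},
$$

which proves Eq. (18).
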